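\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{nosep,label=(\alph*)}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{umain}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Part}{\mathbf{Part}}
\newcommand{\Pair}{\mathbf{Pair}}
\newcommand{\NCPart}{\mathbf{NCPart}}
\newcommand{\NCPair}{\mathbf{NCPair}}
\newcommand{\dN}{\mathsf N}
\newcommand{\dE}{\mathsf E}
\newcommand{\dS}{\mathsf S}
\newcommand{\dW}{\mathsf W}
\DeclareMathOperator{\sgn}{sgn}

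\begin{document}
\title[Non-Easy Linear Categories of Partitions]{Non-Easy Linear Categories of Partitions:\\ Failure of Maximality\\ and Undecidability of Easiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear categories of partitions at a real non-integer loop parameter. We construct continuum many of them between the Temperley--Lieb and the Brauer category, and continuum many between the non-crossing and all partitions. Thus the maximality conjectures for $O_N^*\subseteq O_N^+$ and $S_N\subseteq S_N^+$ become false once $N$ is interpolated. For rational non-integer parameters we prove that no algorithm decides whether finitely many linear combinations of pairings generate an easy category. In particular, there is no algorithmic test for non-easiness, a point left open by Gromada and Weber.
\end{abstract}
\maketitle

\section{Introduction}

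By Tannaka--Krein duality \cite{Wo88}, every compact quantum group between $S_N$ and $O_N^+$ is described by a category whose morphisms are linear combinations of partitions. The composition depends on a loop parameter $\delta=N$, and it remains meaningful for other values of $\delta$ (see \cite{De07}). Following Banica and Speicher \cite{BS09}, such a \emph{linear category of partitions} is called \emph{easy} if it is spanned by partitions. The classification of the easy categories was completed by Raum and Weber \cite{RW16}.

Gromada and Weber \cite{GW22} began the search for non-easy categories at general $\delta$, with a view to a classification; see also \cite{Ma20}. Their algorithm computes lower approximations to a category from its generators and can therefore certify easiness. They point out in \cite[Section~3]{GW22} that they know of no algorithm certifying non-easiness, and of no result saying when the approximation is exact. In a related direction, Faro\ss{} and Volz \cite{FV25} found an easy category with undecidable membership problem.

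Two intervals of categories have received particular attention:
\[
\NCPair\subseteq\mc K\subseteq\Pair\qquad\text{and}\qquad\NCPart\subseteq\mc K\subseteq\Part .
\]
The first contains three easy categories \cite{BV10}, the second two \cite{BCS10}. For $\delta=N$ they correspond to the inclusions $O_N\subseteq O_N^*\subseteq O_N^+$ and $S_N\subseteq S_N^+$, and the maximality conjectures say that there are no further quantum groups in between (see \cite{BB09,BBCC13}). Banica \cite{Ba21} excluded examples generated by combinations of two partitions. For $S_N$, McCarthy \cite{Mc26} recently excluded combinations of three partitions, as well as generators on at most six points. To our knowledge, no non-easy category was known in either interval for any $\delta\notin\Z$.

\begin{umain}{\normalfont[Theorems~\ref{thm:many} and~\ref{thm:undecidable}]}
Let $\delta\in\R\setminus\Z$.
\begin{enumerate}
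\item Each of the two intervals contains a copy of the power set of $\N$, ordered by inclusion. Each contains continuum many non-easy categories generated over its lower end by a single vector.
\item If $\delta$ is rational, no algorithm decides whether finitely many rational linear combinations of pairings generate an easy category.
\end{enumerate}
\end{umain}

This does not decide the conjectures about compact quantum groups. Our generators have length zero for an inner product which is indefinite for $\delta\notin\Z$ but positive semidefinite for $\delta\in\N$. For $\delta=N\geq5$ we obtain intermediate categories only after giving up the involution (Proposition~\ref{prop:integer}).

The plan is to build vectors for which every contraction along many consecutive legs vanishes. A pattern of distances between antisymmetric legs rules out all such contractions except those aligned with a mirror image (Step~1). Isotropic vectors, encoded along the legs, rule out the remaining ones (Steps~2 and~3). Euler's formula then shows that nothing short can be generated. For the undecidability we permit selected contractions and use them to simulate a tiling problem (Steps~4 and~5).

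Several ideas are borrowed. The use of Euler's formula comes from small cancellation theory \cite{LS77}; for curvature arguments in planar categories see also \cite{MPS17}. The encoding in Step~2 is a diagrammatic form of Dirac's null cone construction \cite{Di36}. Running many copies of one computation around a common center is familiar from the hubs in the Novikov--Boone construction and in \cite{SBR02}.

\section{Reminder on Definitions}
\label{sec:reminder}

Let $\delta\in\R$. Write $\Part(\ell)$ for the complex vector space whose basis consists of the partitions of $\{1,\dots,\ell\}$. Its elements are called \emph{vectors with $\ell$ legs}. The subspaces $\Pair(\ell)$, $\NCPart(\ell)$ and $\NCPair(\ell)$ are spanned by the pairings, the non-crossing partitions and the non-crossing pairings. The \emph{crossing} is the pairing $\{\{1,3\},\{2,4\}\}$.

To \emph{contract} two points of a partition, merge their blocks and delete the two points, multiplying by $\delta$ if a block disappears. The \emph{reflection} $g\mapsto g^\star$ is antilinear and reverses the order of the points. We use the one-row description of categories from \cite[Section~1]{GW22}.

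\begin{definition}
A \emph{linear category} is a family of subspaces $\mc K(\ell)\subseteq\Part(\ell)$ which contains the pair and is closed under tensor products, cyclic rotations, contractions of neighboring legs and reflection. It is \emph{easy} if each $\mc K(\ell)$ is spanned by partitions.
\end{definition}

\begin{notation}
In \emph{case $\mc O$} let $(\mc N,\mc A)\coloneqq(\NCPair,\Pair)$. In \emph{case $\mc S$} let $(\mc N,\mc A)\coloneqq(\NCPart,\Part)$. For a set $\mc G$ of vectors in $\mc A$, write $\langle\mc G\rangle$ for the smallest linear category containing $\mc N$ and $\mc G$.
\end{notation}

By \cite{BV10,BCS10}, the only easy category strictly between $\mc N$ and $\mc A$ is the half-liberated one in case $\mc O$, which is generated by a pairing of six points. Hence:
\begin{equation}
\label{eq:easy}
\text{If $\mc N\subsetneq\mc K\subseteq\mc A$ and $\mc K(6)=\mc N(6)$, then $\mc K$ is not easy.}
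\end{equation}

For $t\in\R$ define a symmetric bilinear form on $\Part(\ell)$ by $(p,q)_t\coloneqq t^{|p\vee q|}$, where $|p\vee q|$ is the number of blocks of the join. It is multiplicative for tensor products.

For $g\in\Part(\ell)$ and $\mathbf j\in\N^\ell$, let $g(\mathbf j)$ be the sum of the coefficients in $g$ of those partitions on whose blocks $\mathbf j$ is constant. These numbers determine $g$. Restricting to indices at most $N$ gives the tensor $T_N(g)\in(\C^N)^{\otimes\ell}$, and $T_N$ is injective for $N\geq\ell$. For $\delta=N$, it turns contractions into summations over indices. Consequently, an identity between vectors whose coefficients are polynomials in $\delta$ may be checked by applying $T_N$ at $\delta=N$ for all large $N$. We call this \emph{interpolation}.

\section{Tools: Networks and Bundles}

\begin{definition}
A \emph{network} over $\mc G$ with $\ell$ outputs consists of the following data on the oriented sphere.
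\begin{enumerate}
\item Disjoint discs. One is the \emph{outer disc}, with $\ell$ boundary points numbered clockwise, the \emph{outputs}. Each other disc is a \emph{vertex}. It is labeled by some $g\in\mc G$ and carries the legs of $g$ counterclockwise on its boundary.
\item A partition of all legs and outputs into \emph{blocks}, drawn as disjoint stars outside the discs. In case $\mc O$ all blocks have two elements and are called \emph{strands}.
\end{enumerate}
If all labels are partitions, the \emph{value} of the network is the partition induced on the outputs by joining labels and blocks, multiplied by $\delta$ for each component without outputs. In general the value is defined by multilinear extension.
\end{definition}

The value depends only on the labels and blocks, not on how they are drawn. The next lemma is the usual graphical calculus (cf.\ \cite{Jo99}).

\begin{lemma}
\label{lem:calculus}
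$\langle\mc G\rangle(\ell)$ is spanned by the values of the networks over $\mc G\cup\mc G^\star$ with $\ell$ outputs.
\end{lemma}
\begin{proof}
The four operations can be performed on networks, so the span is a linear category containing $\mc N$ and $\mc G$. Conversely, every network can be assembled from its vertices and blocks, one at a time, by tensor products, rotations and contractions of neighbors.
\end{proof}

A \emph{row} is a linearly ordered set of consecutive points on the boundary of a disc. A \emph{bundle} is a set of curves joining the points $u,u+1,\dots,u+k$ of a row to the points $v,v-1,\dots,v-k$ of a row, in this order, where $k\geq0$ and both rows are numbered counterclockwise.

\begin{lemma}
\label{lem:count}
Suppose that the points of $\nu$ disjoint rows are matched with each other by disjoint curves outside the discs, and that no two neighbors in a row are matched. Then the curves can be divided into at most $5\nu$ bundles.
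\end{lemma}
\begin{proof}
Shrink each row to a point. This gives a plane graph with $\nu$ vertices, which we may assume to be connected. At each vertex mark the corner between the last and the first point of the row. Call a face \emph{thin} if it has length two and no marked corner. Passing from an edge across a thin face to the next edge moves both ends one step along their rows. Hence the thin faces link the edges into non-cyclic chains, and each chain is a bundle.

Let $b$ be the number of chains and $f$ the number of faces which are not thin. Euler's formula gives $b=\nu-2+f$. The lengths of these $f$ faces add up to $2b$. At most $\nu$ of them have a marked corner, and the others have length at least three. Thus $3f-2\nu\leq2b$, and $b\leq5\nu$ follows.
\end{proof}

\section{Step~1: Syllables}

In this section $\delta\in\R$ is arbitrary. Fix $n\geq6$ and put
\[
M\coloneqq2^{n+1}\qquad\text{and}\qquad E\coloneqq\{2,4,8,\dots,2^n\}.
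\]

\begin{lemma}
\label{lem:arithmetic}
Let $\sigma\colon\Z/M\to\Z/M$ be given by $\sigma(u)=s-u$, or by $\sigma(u)=s+u$ with $s\neq0$. Then $\sigma(u)\in E$ for at most two $u\in E$.
\end{lemma}
\begin{proof}
A sum of two elements of $E$ lies between $4$ and $M$, so its residue determines the two summands. In other words, $E$ is a Sidon set. This settles the first case, where $u+\sigma(u)=s$. In the second case, let $u,v,\sigma(u),\sigma(v)\in E$. From $u+\sigma(v)=v+\sigma(u)$ and $\sigma(u)\neq u$ we get $u=v$.
\end{proof}

\begin{definition}
Consider $KM$ consecutive legs of a vector $g$, numbered $1,\dots,KM$ in ascending or descending order. This choice is their \emph{orientation}. They fall into $K$ consecutive \emph{chunks} with \emph{positions} $1,\dots,M$ each. A leg is \emph{ordinary} if its position is not in $E$. The legs at the positions $2^{2i-1}$ and $2^{2i}$ form the $i$-th \emph{couple} of their chunk. The $KM$ legs are a \emph{syllable} if the following hold.
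\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A network has value zero if two neighbors among these legs of a vertex $g$ lie in the same block, or if one of these legs is a block by itself.
\item\label{S2} Exchanging two ordinary legs whose numbers have the same parity fixes $g$. Exchanging the two legs of one of the first three couples of a chunk changes the sign of $g$.
\end{enumerate}
A \emph{band} in a network is a bundle of $2M$ two-element blocks between two rows, each contained in a syllable.
\end{definition}

Reflection turns syllables into syllables of the opposite orientation.

\begin{lemma}
\label{lem:band}
Let a network of non-zero value contain a band. Then the two syllables involved have opposite orientations, and the band joins some chunk of the first to a chunk of the second, position by position.
\end{lemma}
\begin{proof}
The band covers a whole chunk of the first syllable. It acts on the numbers of the legs by $u\mapsto s-u$ if the orientations agree, and by $u\mapsto s+u$ otherwise. Suppose that we are not in the second case with $M\mid s$. By Lemma~\ref{lem:arithmetic}, one of the first three couples of the chunk is then joined to two ordinary legs. These have the same parity. Exchange the two legs of the couple and, at the same time, the two ordinary legs. This only permutes two blocks and so preserves the value. By \ref{S2} it also changes its sign, a contradiction.
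\end{proof}

\begin{definition}
A set $\mc G$ of vectors is \emph{inert} if the legs of each element are divided into syllables of at least $40$ chunks, and every network over $\mc G$ containing a band has value zero.
\end{definition}

\begin{proposition}
\label{prop:inert}
Let $\mc G$ be inert.
\begin{enumerate}
\item\label{inert-a} A network over $\mc G$ with $\ell$ outputs and non-zero value has at most $82M\ell$ legs in total.
\item\label{inert-b} If $\mc G$ is finite, the values of the networks with $\ell\geq1$ outputs span a space of dimension at most $C^\ell$, where $C$ depends only on $M$ and $|\mc G|$.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{inert-a} Let there be $\lambda$ legs and $\nu$ syllables, so that $40M\nu\leq\lambda$. Replace each block by the boundary of a thin neighborhood. Every leg and output splits into a first and a second half, and disjoint curves match first halves with second halves. By \ref{S1}, no two neighboring halves in a syllable are matched.

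Delete the at most $2\ell$ halves of legs which are matched with halves of outputs. The remaining ones form at most $\nu+2\ell$ rows. By Lemma~\ref{lem:count}, their curves form at most $5(\nu+2\ell)$ bundles. If a bundle covers both halves of a leg, it joins them to the two halves of another leg, and these two legs form a block. Hence a bundle of more than $4M$ curves would give a band. It follows that
\[
2\lambda\leq2\ell+8M\cdot5(\nu+2\ell)\leq\lambda+82M\ell .
\]

\ref{inert-b} View a network of non-zero value as a plane bipartite graph of discs and blocks. It is connected, since a component without outputs would have value zero by \ref{inert-a}. It has at most $(82M+1)\ell$ edges. There are at most $12^e$ rooted planar maps with $e$ edges \cite{Tu63}. For each there are at most $(2|\mc G|+1)^e$ ways to choose the labels and the first legs of the vertices.
\end{proof}

\section{Step~2: Generators in Case $\mc O$}

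From now on let $\delta\in\R\setminus\Z$, unless stated otherwise.

\begin{lemma}
\label{lem:form}
Let $t\in\R\setminus\Z$. The form $(\cdot,\cdot)_t$ is non-degenerate on every $\Pair(2k)$. For some $k\geq3$ there are real vectors $z_0,z_1\in\Pair(2k)$ with
\[
(z_0,z_0)_t=(z_1,z_1)_t=0\qquad\text{and}\qquad(z_0,z_1)_t=1 .
\]
If $t\in\Q$, they can be chosen rational.
\end{lemma}
\begin{proof}
The eigenvalues of the Gram matrix of the pairings of $2k$ points are the products $\prod_{(i,j)\in\mu}(t+2j-i-1)$, where $\mu$ runs through the Young diagrams with $k$ boxes and $(i,j)$ is the box in row $i$ and column $j$ (\cite{HW89}; see also \cite{ZJ10}). None of them is zero. As $k$ grows, the eigenvalue for a single row eventually has constant sign, while that for a single column alternates. So the form is indefinite for some $k\geq3$, and it contains a hyperbolic plane. For rational $t$, use Meyer's theorem that an indefinite rational form in at least five variables is isotropic over $\Q$ \cite[Chapter~IV]{Se73}.
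\end{proof}

\begin{lemma}
\label{lem:carrier}
Let $d\geq2$ and divide $2d$ legs into two groups of $d$. There is $h\in\Pair(2d)$, with coefficients in $\Q(\delta)$ and with $(h,h)_\delta\neq0$, which is symmetric within each group and is annihilated by contracting any two legs of the same group.
\end{lemma}
\begin{proof}
For $0\leq j\leq d/2$, let $b_j$ be the sum of all pairings with exactly $j$ pairs inside the second group. These vectors are a basis of the $S_d\times S_d$-invariants. Contracting two legs of the first group maps them into the span of the analogous sums $b_j'$ for groups of sizes $d-2$ and $d$, where now $1\leq j\leq d/2$. Hence some $h=\sum_j\beta_jb_j\neq0$ over $\Q(\delta)$ is annihilated. Since each $b_j$ is invariant under exchanging the groups, the same holds for the second group.

For $j\geq1$, the contraction of $b_j$ is a combination of $b_j'$ and $b_{j+1}'$ in which the coefficient of $b_j'$ lies in $\delta+\Z$. Looking at the least $j$ with $\beta_j\neq0$, we see that $\beta_0\neq0$. Moreover, $(h,b_j)_\delta=0$ for $j\geq1$. The form is non-degenerate on the invariants by Lemma~\ref{lem:form}, so $(h,b_0)_\delta\neq0$. Thus $(h,h)_\delta=\beta_0(h,b_0)_\delta\neq0$.
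\end{proof}

\begin{definition}
\label{def:X}
Let $r\geq3$, let $K$ be even, and put $n\coloneqq2r$ and $d\coloneqq K(M-r)$. For $y_1,y_2\in\Pair(Kr)$ define $X(y_1,y_2)\in\Pair(2KM)$ as follows. Divide $2KM$ legs into two halves of $K$ chunks each, numbered in ascending order. In the $i$-th half, place the legs of $y_i$, in order, on the second legs of the couples, and place the $i$-th group of $h$ on all other legs. Then apply $1-\tau$ for the transposition $\tau$ of each couple. We call $y_i$ the \emph{content} of the $i$-th half.
\end{definition}

\begin{lemma}
\label{lem:X}
\leavevmode
\begin{enumerate}
\item\label{X-a} Both halves of $X(y_1,y_2)$ are syllables.
\item\label{X-b} Take two such vectors and one half of each. Suppose that their contents have tensor factors $z$ and $z'$ with $q$ legs. Contracting the couples which carry $z$ with those which carry $z'$, in order and position by position, has the following effect: $z$ and $z'$ are replaced by the scalar $2^q(z,z')_{\delta-2}$, and $q$ legs of the first copy of $h$ are contracted with $q$ legs of the second.
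\item\label{X-c} $(X(y_1,y_2),X(y_1',y_2'))_\delta=4^{Kr}\,(h,h)_\delta\,(y_1,y_1')_{\delta-2}\,(y_2,y_2')_{\delta-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By linearity we may assume that all contents are pairings.

\ref{X-a} Condition \ref{S2} holds by construction. Of two neighboring legs, one has an odd position and so belongs to $h$. If the other is ordinary, their contraction vanishes by Lemma~\ref{lem:carrier}. Otherwise it lies in a couple, and we expand the factor $1-\tau$ of that couple. In one term two legs of the same group of $h$ are contracted, which gives zero. In the other a leg of $h$ is contracted with a leg of $y_i$, and is thereby moved to the partner of that leg. The couple containing the partner now consists of two legs of the same group of $h$, so its antisymmetrization vanishes. This proves \ref{S1}.

\ref{X-b} Write $h'$ for the second copy of $h$. Since $(1-\tau)^2=2(1-\tau)$, the result is $2^q$ times a sum over the sets $A\subseteq\{1,\dots,q\}$ with signs $(-1)^{|A|}$. At an index outside $A$, we join $z$ to $z'$ and $h$ to $h'$. At an index in $A$, we join $z$ to $h'$ and $h$ to $z'$.

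Consider a block of $z\vee z'$. It is a cycle whose edges belong alternately to $z$ and $z'$, so its points fall into two parity classes. If it misses $A$, it contributes $\delta$. Otherwise $A$ cuts it into paths. A path with an odd number of edges joins $h$ to $h$ or $h'$ to $h'$, which gives zero. A path with an even number joins $h$ to $h'$. So the term survives only if $A$ meets at most one parity class of each cycle. In all surviving terms the same $q$ legs of $h$ are joined bijectively to the same $q$ legs of $h'$, and by symmetry the bijection is immaterial. The signs of the non-empty subsets of a parity class add up to $-1$. Hence each cycle contributes $\delta-2$.

\ref{X-c} Apply \ref{X-b} to both halves.
\end{proof}

\begin{proposition}
\label{prop:O}
In case $\mc O$ there are $M$ and, for every even $K\geq40$, a real vector space $W_K$ of real vectors in $\mc A(2KM)$, such that $\dim W_K=(K-1)!!$ and $\bigcup_K(W_K\cup W_K^\star)$ is inert.
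\end{proposition}
\begin{proof}
Let $z$ be the vector $z_0$ of Lemma~\ref{lem:form} for $t=\delta-2$, and let $r-1$ be its number of legs. For a real $w\in\Pair(K)$, let $y_w\in\Pair(Kr)$ consist of a copy of $z$ on the first $r-1$ legs of each of the $K$ groups of $r$ legs, and of $w$ on the $K$ remaining legs. Fix $w_0\neq0$ and let $W_K$ consist of the vectors $X(y_w,y_{w_0})$. The map $w\mapsto X(y_w,y_{w_0})$ is injective by Lemmata~\ref{lem:X}~\ref{X-c} and~\ref{lem:form}.

In a network of non-zero value, a band would join two chunks of different vertices position by position, by Lemma~\ref{lem:band}. By Lemma~\ref{lem:X}~\ref{X-b}, this produces the factor $(z,z)_{\delta-2}=0$.
\end{proof}

\section{Step~3: Generators in Case $\mc S$}

Put $s\coloneqq\delta-2$. Let $Q\colon\Pair(\ell)\to\Part(\ell)$ be the linear map which replaces every pair by the pair minus $s^{-1}$ times two singletons. It is injective, because $p$ is the only partition without singletons in $Qp$. At loop parameter $s$, every $Qp$ is annihilated by closing any one leg with a singleton.

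\begin{lemma}
\label{lem:isotropic}
For every $t\in\R\setminus\Z$ there is a real vector $z\neq0$ in the image of $Q$ with $(z,z)_t=0$.
\end{lemma}
\begin{proof}
For $\pi\in S_k$, let $p_\pi\in\Pair(2k)$ join $i$ to $k+\pi(i)$. Put
\[
z_k^+\coloneqq\frac1{k!}\sum_\pi Qp_\pi,\qquad z_k^-\coloneqq\frac1{k!}\sum_\pi\sgn(\pi)\,Qp_\pi,\qquad c_k^\pm\coloneqq(z_k^\pm,z_k^\pm)_t .
\]
Let $\gamma\coloneqq(1-t/s)^2$. The number $(Qp_\pi,Qp_\rho)_t$ is a product over the cycles of $\pi^{-1}\rho$, where a cycle of length $j$ contributes $t-1+\gamma^j$. Indeed, for $t\in\N$ this is the trace of $(1-J/s)^{2j}$, with $J$ the all-ones matrix of size $t$, and both sides are polynomials in $t$. The cycle index formula gives
\[
\sum_kc_k^-x^k=(1+x)^{t-1}(1+\gamma x),\qquad\sum_kc_k^+x^k=(1-x)^{1-t}(1-\gamma x)^{-1}.
\]
Hence $c_k^-=\binom{t-1}{k-1}(t/k-1+\gamma)$ is eventually zero or eventually alternating. On the other hand, $c_k^+=\gamma c_{k-1}^++\binom{t+k-2}{k}$. Here $\gamma\geq0$ and the binomial coefficient eventually has constant sign, so the same is true of $c_k^+$. Thus $c_k^+c_k^-\leq0$ for some $k\geq2$. As $z_k^+$ and $z_k^-$ are linearly independent, their real span contains a vector as claimed.
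\end{proof}

\begin{definition}
\label{def:Y}
Let $r\geq0$, let $K$ be even and put $n\coloneqq6+r$. Let $y\in\Part(Kr)$, and let $\mathbf i=(i_1,\dots,i_5)$ consist of distinct elements of $\{1,\dots,N\}$. With the standard basis $(e_j)$ of $\C^N$, put
\[
a\coloneqq e_{i_1}-e_{i_2},\qquad b\coloneqq e_{i_2}-e_{i_3},\qquad c\coloneqq e_{i_4}-e_{i_5}.
\]
Define $x_N(\mathbf i,y)\in(\C^N)^{\otimes KM}$ by placing $c$ on every odd leg, $a$ on every even ordinary leg, and $a\otimes b-b\otimes a$ on each of the first three couples of every chunk. On the remaining $Kr$ legs place the tensor which agrees with $T_N(y)$ if no index lies in $\{i_4,i_5\}$, and vanishes otherwise.

By inclusion and exclusion, $\sum_{\mathbf i}x_N(\mathbf i,y)$ is a combination of tensors $T_N(p)$ whose coefficients are polynomials in $N$. Substituting $\delta$ for $N$ defines $Y(y)\in\Part(KM)$.
\end{definition}

\begin{lemma}
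\label{lem:Y}
For every $\delta\in\R$, the linear map $Y$ is injective. If $y$ is annihilated at loop parameter $\delta-2$ by closing any one leg with a singleton, then the legs of $Y(y)$ form a syllable.
\end{lemma}
\begin{proof}
Choose an index tuple $\mathbf j$ as follows. On the legs of $y$ it is an arbitrary tuple $\mathbf j'$ of indices greater than $5$. On the other legs it is the same in every chunk: the odd legs get indices from $\{4,5\}$, with both occurring, the even ordinary legs get $1$, and the three couples get $(1,2)$, $(1,2)$ and $(1,3)$. Only the $\mathbf i$ with $\{i_1,i_2,i_3\}=\{1,2,3\}$ and $\{i_4,i_5\}=\{4,5\}$ contribute. Each contributes $y(\mathbf j')$ times the $K$-th power of an integer, and that integer is non-zero for $\mathbf i=(1,\dots,5)$. As $K$ is even, $Y(y)(\mathbf j)=\kappa\,y(\mathbf j')$ for a constant $\kappa>0$. So $Y$ is injective.

The rest follows by interpolation. Every $x_N(\mathbf i,y)$ has the symmetries \ref{S2}. It vanishes when two neighboring legs have the same index, because the odd legs are supported in $\{i_4,i_5\}$ and the even legs outside. The entries of each of $a$, $b$ and $c$ add up to zero. Finally, summing over one leg of $y$ amounts to closing that leg of $y$ with a singleton at loop parameter $N-2$.
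\end{proof}

\begin{proposition}
\label{prop:S}
Proposition~\ref{prop:O} holds in case $\mc S$, with $KM$ in place of $2KM$.
\end{proposition}
\begin{proof}
Let $z$ be the tensor product of the three vectors given by Lemma~\ref{lem:isotropic} for $t=\delta-2$, $\delta-3$ and $\delta-4$, and let $r-1$ be its number of legs. For real $w\in\Pair(K)$, form $y_w$ from $K$ copies of $z$ and from $Qw$ as in the proof of Proposition~\ref{prop:O}. Let $W_K$ consist of the vectors $Y(y_w)$. By Lemmata~\ref{lem:Y} and~\ref{lem:band}, it remains to show that contracting a copy of $z$ in $Y(y_w)$ with a copy of $z$ in $Y(y_{w'})$, position by position, gives zero.

Apply $T_N$ at loop parameter $N$, keeping the coefficients of $y_w$ and $y_{w'}$ fixed. Sort the terms $(\mathbf i,\mathbf i')$ by $k\coloneqq|\{i_4,i_5,i_4',i_5'\}|\in\{2,3,4\}$. The contracted indices range over $N-k$ values. Hence the result is $\sum_k(z,z)_{N-k}\,T_N(v_k)$ for certain vectors $v_k$ whose coefficients are polynomials in $N$. By interpolation the contraction equals $\sum_k(z,z)_{\delta-k}\,v_k=0$.
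\end{proof}

\section{Step~4: Pictures Made of Tiles}

We turn to the undecidability. A \emph{tile} is a unit square with sides $\dN,\dE,\dS,\dW$ whose four vertices carry symbols from a finite alphabet containing $\#$. The vertices carrying $\#$ must be none, those of one side, or those of two adjacent sides. These sides are the \emph{borders} of the tile, and the others are \emph{inner}. A \emph{solution} for a finite set $\mc T$ of tiles is a tiling of a rectangle by translates of them, with matching symbols, in which the borders are exactly the sides on the boundary.

It is undecidable whether $\mc T$ has a solution. This is the emptiness problem for local picture languages, or equivalently for their projections, the recognizable picture languages; see \cite{GR97}. We may assume that some tile has borders $\dS$ and $\dW$, as otherwise there is no solution.

Let $\alpha$ and $\beta$ be the involutions of $\Z/32$ exchanging $2k\leftrightarrow2k+1$ and $2k+1\leftrightarrow2k+2$, respectively.

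\begin{definition}
A \emph{piece} is a pair $(t,j)\in\mc T\times\Z/32$, and $j$ is its \emph{sheet}. It has four \emph{ports}, in the counterclockwise order $\dE,\dN,\dW,\dS$ for even $j$ and $\dE,\dS,\dW,\dN$ for odd $j$. The port in direction $u$ has the \emph{label} $(j,u,c)$. Here $c\coloneqq t$ if that side is a border. Otherwise $c$ is the pair of symbols on the side, read upwards or to the right. Define an involution without fixed points on the labels by
\[
\overline{(j,u,c)}\coloneqq
\begin{cases}
(j,-u,c)&\text{for inner sides, with $-u$ opposite to $u$},\\
(\alpha j,u,c)&\text{for borders with }u\in\{\dS,\dE\},\\
(\beta j,u,c)&\text{for borders with }u\in\{\dN,\dW\}.
\end{cases}
\]
A \emph{picture} is a non-empty finite connected plane graph whose vertices are copies of pieces, such that each port meets at most one edge and each edge joins ports with labels $a$ and $\bar a$. A port without an edge is \emph{free}.
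\end{definition}

Each vertex has four \emph{corners} between consecutive ports, of types $\dS\dW$, $\dS\dE$, $\dN\dW$ and $\dN\dE$. Each side of an edge links two corners. The components of the resulting graph on the corners are paths and cycles, which we call \emph{orbits}. A corner is \emph{extreme} if both its ports are borders. It is \emph{regular} if it is not extreme and its orbit is a cycle of length four. All other corners are \emph{bad}.

\begin{lemma}
\label{lem:orbits}
Either all corners of an orbit are extreme and of the same type, or none is extreme. A cycle of non-extreme corners has length divisible by $4$. If the length is $4$, no two of its corners have the same type and sheet. A cycle of extreme corners of type $\dS\dW$ or $\dN\dE$ has length divisible by $32$.
\end{lemma}
\begin{proof}
An orbit alternately passes through a port in $\{\dE,\dW\}$ and one in $\{\dN,\dS\}$. At an inner port it keeps the sheet and flips the corresponding letter of the type. At a border it keeps the type and the tile, and applies $\alpha$ or $\beta$ to the sheet. In both cases the labels ensure that the other port is a border after the passage if and only if it was one before. The claims follow, because extreme corners of types $\dS\dW$ and $\dN\dE$ use $\alpha$ and $\beta$ alternately.
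\end{proof}

\begin{proposition}
\label{prop:pictures}
Suppose that $\mc T$ has no solution. If a picture has $D$ free ports, then $D\geq1$, and at most $178D$ of its corners are not regular.
\end{proposition}
\begin{proof}
Let $B$ be the number of bad corners, and let $n_{\dS\dW},n_{\dS\dE},n_{\dN\dW},n_{\dN\dE}$ count the extreme ones. Put $P\coloneqq n_{\dS\dW}+n_{\dN\dE}$ and $P'\coloneqq n_{\dS\dE}+n_{\dN\dW}$.

\emph{Borders.} Among the vertices with border $\dS$, the edges match inner $\dE$-ports with inner $\dW$-ports. Hence $|n_{\dS\dW}-n_{\dS\dE}|\leq D$. The same applies to the other three borders. In particular,
\begin{equation}
\label{eq:borders}
P'\leq P+2D,\qquad P\leq2n_{\dS\dW}+2D,\qquad P'\leq2n_{\dS\dW}+2D .
\end{equation}

\emph{Combs.} Start at a vertex with borders $\dS$ and $\dW$. Its \emph{comb} consists of the vertices reached by leaving first through any number of inner $\dE$-ports and then through any number of inner $\dN$-ports. One recovers the start and both numbers by walking back to the borders. So these walks never repeat a vertex, and different combs are disjoint.

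Suppose that a comb has no free port and no bad corner. Then its bottom row ends at a border $\dE$ and each column ends at a border $\dN$. At a vertex with inner ports $\dN$ and $\dE$, the $4$-cycle through the corner $\dN\dE$ shows that the steps north and east commute. By induction, neighboring columns are matched at every height, and therefore have the same length. The comb is thus a solution, which is impossible. We conclude that
\begin{equation}
\label{eq:combs}
n_{\dS\dW}\leq B+D .
\end{equation}

\emph{Curvature.} Let there be $V$ vertices, and so $2V-D/2$ edges and $2+V-D/2$ faces. Every face contains at least one orbit, and the sizes of the orbits add up to $4V$. Hence
\[
\sum_{O\text{ orbit}}(|O|-4)\leq2D-8 .
\]
Give the weight $\frac78$ to the corners counted by $P$, the weight $-1$ to those counted by $P'$, the weight $\frac12$ to bad corners and $0$ to regular ones. By Lemma~\ref{lem:orbits}, a cycle $O$ has total weight at most $|O|-4$. A path $O$ has weight at most $|O|$, and there are exactly $D$ paths. Therefore
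\[
\tfrac78P-P'+\tfrac12B\leq6D-8 .
\]
With \eqref{eq:borders} and \eqref{eq:combs} we get $\frac12B\leq8D-8+\frac18(2B+4D)$, that is, $B\leq34D-32$. So $D\geq1$. Finally, $P+P'\leq4n_{\dS\dW}+4D\leq144D$.
\end{proof}

\section{Step~5: From Pictures to Categories}

Throughout this section we are in case $\mc O$, and $\delta\in\Q\setminus\Z$. Given $\mc T$, put $K\coloneqq10^5$. Take rational $z_0,z_1$ from Lemma~\ref{lem:form} for $t=\delta-2$. A tensor word in $z_0$ and $z_1$ pairs non-trivially only with the complementary word. Using words of a sufficient common length, we find $r$ and vectors $z_{a,k}\in\Pair(r)$, for all labels $a$ and $1\leq k\leq2K$, with
\begin{equation}
\label{eq:dual}
(z_{a,k},z_{b,l})_{\delta-2}=\begin{cases}1&\text{if $b=\bar a$ and $l=k$},\\0&\text{otherwise.}\end{cases}
\end{equation}
With $M$ as in Definition~\ref{def:X}, put $L\coloneqq KM$ and
\[
X_a\coloneqq X(z_{a,1}\otimes\dots\otimes z_{a,K},\;z_{a,K+1}\otimes\dots\otimes z_{a,2K}).
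\]
The $i$-th leg of $X_a$ is said to have \emph{level} $i$, also after reflection. From each pair $\{a,\bar a\}$ choose one label $a$, and put $\chi_a\coloneqq X_a$ and $\chi_{\bar a}\coloneqq X_{\bar a}^\star$.

\begin{definition}
For each piece take the tensor product of the vectors $\chi_a$ of its four ports, in their order. If $\dS$ and $\dW$ are borders, insert the crossing as a further factor between these two ports. Let $\mc G_{\mc T}$ be the set of these vectors.
\end{definition}

This is a finite set of rational combinations of pairings, computable from $\mc T$. By Lemma~\ref{lem:X}~\ref{X-c},
\begin{equation}
\label{eq:glue}
(X_a,X_{\bar a})_\delta\neq0 .
\end{equation}

\begin{proposition}
\label{prop:yes}
If $\mc T$ has a solution, then $\langle\mc G_{\mc T}\rangle=\Pair$.
\end{proposition}
\begin{proof}
Take one copy of the tiled rectangle for each sheet. Glue the copies $j$ and $\alpha j$ along their southern and eastern sides, and the copies $j$ and $\beta j$ along their northern and western sides. The result is a sphere divided into $32$ lunes with alternating orientations. Put the corresponding generator on each tile and join adjacent ports by $2L$ parallel strands. Lead the legs of one inserted crossing to the outer disc. Close each other crossing by two strands between neighbors, which gives the factor $\delta$. By \eqref{eq:glue}, the value of this network is a non-zero multiple of the crossing, and the crossing generates $\Pair$.
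\end{proof}

For the converse we must allow networks in which ports are glued only in part.

\begin{proposition}
\label{prop:no}
If $\mc T$ has no solution, then $\langle\mc G_{\mc T}\rangle(\ell)=\NCPair(\ell)$ for $\ell\leq6$.
\end{proposition}
\begin{proof}
Otherwise Lemma~\ref{lem:calculus} gives a network over $\mc G_{\mc T}\cup\mc G_{\mc T}^\star$ with at most six outputs, at least one vertex and non-zero value. Call a strand \emph{proper} if it joins legs of the same level in ports with labels $a$ and $\bar a$, and its two vertices are both reflected or both unreflected. A leg of a port is \emph{improper} if its strand is not proper. By Lemmata~\ref{lem:band} and~\ref{lem:X}~\ref{X-b} and by \eqref{eq:dual}, a bundle of at least $2M$ strands between syllables consists of proper strands. So each bundle between syllables contains fewer than $4M$ improper legs.

Let $I$ be the set of levels $i$ with $L/4<i\leq3L/4$. Choose $i_0\in I$ such that the number $D$ of improper legs of level $i_0$ is minimal. The vertices and the proper strands of level $i_0$ form a plane graph $\Gamma$ with $D$ free ports. Its components are pictures or mirror images of pictures. By Proposition~\ref{prop:pictures}, we have $D\geq1$, and $\Gamma$ has at most $D$ components. Every leg not of level $i_0$ lies in a corner. The legs in one corner form at most four rows inside syllables, together with the four legs of a crossing in some extreme corners.

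Call a face of $\Gamma$ \emph{plain} if its boundary is a single cycle of four regular corners and it does not contain the outer disc.

\textbf{Claim~1:} \emph{No improper leg with level in $I$ lies in a plain face $F$.}

The legs in $F$ form at most $16$ rows, which are matched among themselves. By \ref{S1} and Lemma~\ref{lem:count}, at most $320M<L/4$ of them are improper. Let $x$ be a port on the boundary of $F$, joined by $\Gamma$ to the port $x'$. Suppose that the legs of $x$ above level $i_0$ lie in $F$; the other side is treated in the same way. Then the leg of $x$ of some level $i$ with $3L/4<i\leq L$ is proper.

Within a component of $\Gamma$, the label and the level of a leg determine the sheet and the type of its corner. By Lemma~\ref{lem:orbits}, the only possible partner in $F$ of the leg just found is therefore the leg of level $i$ of $x'$. This strand cuts off a disc from $F$ containing exactly the legs of $x$ and $x'$ with levels strictly between $i_0$ and $i$. If two of them in the same port were matched, an innermost such strand would violate \ref{S1}. So they are matched level by level. This proves Claim~1.

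\textbf{Claim~2:} \emph{The other faces contain at most $33000\,MD$ improper legs.}

Count the outer disc as one more component of $\Gamma$. The faces with several boundary components then have at most $2D$ boundary components in total, and so contain at most $8D$ regular corners. With Proposition~\ref{prop:pictures}, the faces which are not plain contain at most $200D$ corners. The legs of ports in these faces thus form at most $801D$ rows, where each free leg of level $i_0$ is a row by itself.

At most $800D+6\leq806D$ of these legs are joined to a crossing or an output. Deleting them leaves at most $1607D$ rows, which are matched among themselves. By Lemma~\ref{lem:count}, the number of improper legs is at most $4M\cdot5\cdot1607D+806D$. This proves Claim~2.

By the choice of $i_0$, there are at least $|I|\,D=50000\,MD$ improper legs with level in $I$. As $D\geq1$, this contradicts the two claims.
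\end{proof}

\section{Step~6: Synthesis}

\begin{theorem}
\label{thm:many}
Let $\delta\in\R\setminus\Z$ and $\ell_0\geq6$. The following hold in both cases $\mc O$ and~$\mc S$.
\begin{enumerate}
\item\label{many-a} There are linear categories $\mc N\subseteq\mc K_I\subseteq\mc A$, for $I\subseteq\N$, such that $\mc K_I\subseteq\mc K_J$ if and only if $I\subseteq J$. All of them agree with $\mc N$ on at most $\ell_0$ legs, and $\mc K_I$ is non-easy for $I\neq\emptyset$.
\item\label{many-b} There are continuum many non-easy categories $\langle g\rangle$ with $g$ in $\mc A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the spaces $W_K$ from Proposition~\ref{prop:O} or~\ref{prop:S}. The number of legs of their elements is linear in $K$, whereas $\dim W_K$ grows faster than any exponential.

\ref{many-a} By Lemma~\ref{lem:calculus} and Proposition~\ref{prop:inert}~\ref{inert-b}, we can successively choose $g_i\in\bigcup_KW_K$ outside $\langle g_1,\dots,g_{i-1}\rangle$, with $\ell_i>82M\ell_{i-1}$ legs. Put $\mc K_I\coloneqq\langle g_i\mid i\in I\rangle$. By Proposition~\ref{prop:inert}~\ref{inert-a}, no $g_j$ or $g_j^\star$ with $j>i$ occurs in a network of non-zero value with at most $\ell_i$ outputs. Hence $g_i\in\mc K_I$ if and only if $i\in I$, and $\mc K_I$ agrees with $\mc N$ on at most $\ell_0$ legs. The last claim follows from \eqref{eq:easy}.

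\ref{many-b} The constant in Proposition~\ref{prop:inert}~\ref{inert-b} is the same for all sets $\{g,g^\star\}$. So for large $K$, each of the categories $\langle g\rangle$ with $g\in W_K$ meets $W_K$ in a proper subspace. These subspaces cover $W_K$. A proper subspace contains only finitely many points of a moment curve in $W_K$, so continuum many are needed. At most three of the categories are easy.
\end{proof}

\begin{theorem}
\label{thm:undecidable}
Fix $\delta\in\Q\setminus\Z$. For a finite set of rational linear combinations of pairings, it is undecidable whether the linear category it generates is easy. It is also undecidable whether that category contains the crossing.
\end{theorem}
\begin{proof}
If $\mc T$ has a solution, $\langle\mc G_{\mc T}\rangle$ is easy and contains the crossing by Proposition~\ref{prop:yes}. Suppose that it has none. By \eqref{eq:glue}, the generator of a piece with borders $\dS$ and $\dW$ is non-zero. It has the crossing as a tensor factor, so it is not in $\NCPair$. By Proposition~\ref{prop:no} and \eqref{eq:easy}, the category is non-easy and does not contain the crossing. Either decision procedure would thus decide whether $\mc T$ has a solution.
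\end{proof}

A category is easy exactly if it contains the partitions occurring in its generators, so easiness can be certified by a search. Hence non-easiness cannot be certified by any algorithm. Likewise, no length bound computable from the generators makes the approximation of \cite{GW22} exact, even on four points.

We end with what remains at integer parameters.

\begin{proposition}
\label{prop:integer}
For every $N\geq5$ there is a family of subspaces strictly between $T_N(\NCPart)$ and $T_N(\Part)$ which is closed under tensor products, rotations and contractions of neighboring legs.
\end{proposition}
\begin{proof}
In Definition~\ref{def:Y} take $\delta=N$, $r=0$ and $K=400$, and let $g\coloneqq Y(1)$. The set $\{g\}$ is inert by Lemmata~\ref{lem:Y} and~\ref{lem:band}, since only one orientation occurs. Apply $T_N$ to the span of the values of all networks over $\{g\}$ in case $\mc S$. By Proposition~\ref{prop:inert}~\ref{inert-a}, this family agrees with $T_N(\NCPart)$ on four legs, so it misses the crossing. For the same reason $(g,p)_N=0$ for every non-crossing $p$. The real tensor $T_N(g)$ is non-zero by the proof of Lemma~\ref{lem:Y}. Being orthogonal to $T_N(\NCPart)$, it lies outside it.
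\end{proof}

\end{document}
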